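\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{A holomorphic vanishing criterion for the modified diagonal cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite group acts on a complex curve and fixes no nonzero holomorphic $3$-form on its Jacobian. We prove that the modified diagonal cycle (with $\BQ$-coefficients) is algebraically trivial, and that it vanishes in the Chow group exactly when its Abel--Jacobi image does. This contains the vanishing theorem of Qiu and Zhang. It also makes unconditional a theorem that Laga and Shnidman proved assuming the Hodge conjecture for abelian varieties. The main step is a bound on multiplicities, which reduces the problem to the recently proved CM case of that conjecture.
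\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The modified diagonal cycle and automorphisms}
Let $X$ be a smooth projective connected curve of genus $g\ge2$ over $\BC$, with Jacobian $J$. Chow groups and intermediate Jacobians are always tensored with $\BQ$. Put $\xi=K_X/(2g-2)$, and let $[\Delta_\xi]\in\Ch^2(X^3)$ be the modified diagonal cycle of Gross and Schoen \cite{GS} based at $\xi$. It is homologically trivial, so it has an Abel--Jacobi image $\AJ(\Delta_\xi)$. It is zero exactly when the Ceresa cycle is \cite[Theorem 1.5.5]{Zh}. This happens for hyperelliptic curves, whereas the Ceresa cycle of a very general curve of genus $g\ge3$ is not even algebraically trivial \cite{Ce}.

Let $G$ be a subgroup of $\Aut(X)$, and put $V=H^0(X,K_X)$. Qiu and Zhang \cite[Theorem 1.2.1]{QZ} proved that $[\Delta_\xi]=0$ if $(H^1(X)^{\otimes3})^G=0$. Laga and Shnidman \cite[Theorem A]{LS} weakened the hypothesis to $H^3(J)_{\rm prim}^G=0$. They also considered the still weaker condition
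\begin{equation}\label{H}
(\wedge^3V)^G=0.
\end{equation}
Assuming the Hodge conjecture for abelian varieties, they deduced from \eqref{H} that the Ceresa cycle is algebraically trivial \cite[Theorem B]{LS}. For Picard curves the required Hodge classes are algebraic by work of Schoen. In that case they obtained the result unconditionally, and showed that the Abel--Jacobi image decides the vanishing in the Chow group.

\subsection{A holomorphic criterion}
We prove both conclusions for every curve and every group.

\begin{thm}\label{main}
Assume that $(\wedge^3V)^G=0$.
\begin{enumerate}
\item The class $[\Delta_\xi]$ is algebraically equivalent to zero.
\item We have $[\Delta_\xi]=0$ in $\Ch^2(X^3)$ if and only if $\AJ(\Delta_\xi)=0$.
\end{enumerate}
\end{thm}

The hypotheses of \cite[Theorem 1.2.1]{QZ} and \cite[Theorem A]{LS} each imply both \eqref{H} and $\AJ(\Delta_\xi)=0$. Over $\BC$, these two theorems are therefore special cases of (2).

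Theorem \ref{main} comes from a statement about motives. Let $\fh^1(X)$ be the Chow motive defined by the projector $\delta_\xi=[\text{diagonal}]-\xi\times[X]-[X]\times\xi$. Let $M$ be the summand of $\fh^1(X)^{\otimes3}$ fixed by the diagonal action of $G$ and by the permutations of the factors of $X^3$. Its cohomology is $(\wedge^3H^1(X))^G=H^3(J)^G$.

\begin{thm}\label{motive}
Condition \eqref{H} holds if and only if the Chow motive $M$ is a direct summand of $\fh^1(A)(-1)$ for some abelian variety $A$.
\end{thm}

Both theorems are proved in \S\ref{ss:proof}. We do not prove the equivalence in Theorem \ref{main}(2) without \eqref{H}. In particular, we say nothing about Deng's family of plane quartics with $\AJ(\Delta_\xi)=0$ \cite{Den}, whose general member has no nontrivial automorphism.

\subsection{A bound on multiplicities}\label{ss:mult}
We use the Hodge conjecture for CM abelian varieties, proved in the recent preprint \cite{OAI} and recalled as Theorem \ref{CM}. It does not apply directly, because $J$ need not have complex multiplication. A priori, the abelian variety attached to the Hodge structure $H^3(J)^G$ could have simple factors which are neither of CM type nor isogeny factors of $J$. Most of the paper is spent in ruling this out.

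Representations are taken over $\Qb\subset\BC$, and a \emph{conjugate} means a conjugate under $\mathrm{Gal}(\Qb/\BQ)$. For a representation $\rho$ of $G$, put
\[
p(\rho)=\dim(V\otimes\rho)^G,\qquad q(\rho)=p(\rho^\vee),\qquad n=p+q,\qquad d=p-q.
\]
These functions extend additively to virtual representations, and $n$ is invariant under conjugation. We call $\rho$ \emph{definite} if $p(\rho)q(\rho)=0$, and \emph{indefinite} otherwise. It is \emph{totally definite} if all its conjugates are definite.

\begin{thm}\label{balance}
Assume \eqref{H}. If an irreducible representation $\rho$ is not totally definite, then $|p(\rho)-q(\rho)|\le1$.
\end{thm}

In \S\ref{s:hur} we show that a counterexample has nearly self-conjugate local monodromy, and that it cannot be induced from a character. In \S\ref{s:can} we exclude it by counting the $G$-invariant cubic forms on the canonical space of $X$, with the help of a theorem of Arbarello, Bruno and Sernesi \cite{ABS}.

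\subsection{Examples}
Consider the following curves, of a type studied in \cite{LS}:
\[
y^m=\Big(\frac{x+1}{x-1}\Big)^a\Big(\frac{x+t}{x-t}\Big)^b,\qquad t\ne0,\pm1,
\]
where $(m,a,b)=(9,1,3)$ or $(15,3,5)$, and $G=\mu_m$. Here $V$ is the sum of the faithful characters of $G$, each taken once, so $g=6$ or $8$. No three distinct units modulo $m$ have sum zero, so \eqref{H} holds. On the other hand, the relation $1+1+(-2)=0$ shows that $H^3(J)^G\ne0$.

By \cite[\S1.3]{LS}, the first family covers a family of plane quartics whose general member has trivial automorphism group, and algebraic triviality passes to quotients. The algebraic triviality of their Ceresa cycles, stated conditionally there, thus follows from Theorem \ref{main}.

\section{Proof of the criterion}
This section deduces Theorems \ref{main} and \ref{motive} from Theorem \ref{balance}.

\subsection{CM motives}
Let $\mathcal M$ be the category of homological motives over $\BC$, with coefficients in $\Qb$, generated by abelian varieties. After the usual change of signs in the commutativity constraint, it is a semisimple Tannakian category \cite{Li,Ja}. The Galois group acts on it through the coefficients.

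An object \emph{has type $(j,j)$} if this is the only Hodge type of any of its conjugates. It \emph{has level one} if its conjugates have only the Hodge types $(2,1)$ and $(1,2)$. It is \emph{of curve type} if it is a summand of $\fh^1(A)(-1)$ for an abelian variety $A$. It is \emph{CM} if it lies in the Tannakian subcategory generated by CM abelian varieties.

\begin{thm}[\cite{OAI}]\label{CM}
Every rational Hodge class on a complex abelian variety of CM type is algebraic.
\end{thm}

We use this theorem only through the next lemma.

\begin{lem}\label{lem:CM}
A CM motive of type $(j,j)$ is a sum of copies of $\mathbf 1(-j)$. A CM motive of level one is of curve type.
\end{lem}
\begin{proof}
By restriction of scalars we may assume that the motive $N$ has rational coefficients. Its Hodge structure is then that of a sum of copies of $\mathbf 1(-j)$, respectively that of $\fh^1(A)(-1)$ for some abelian variety $A$. Here $A$ is of CM type, since its Mumford--Tate group is commutative. By Theorem \ref{CM}, an isomorphism of Hodge structures between CM motives is algebraic.
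\end{proof}

For a representation $\rho$ of $G$, put $W_\rho=(\fh^1(X)\otimes\rho)^G\in\mathcal M$. Its Hodge numbers are $h^{1,0}=p(\rho)$ and $h^{0,1}=q(\rho)$, and $W_\rho^\vee\simeq W_{\rho^\vee}(1)$.

If $\rho$ is irreducible and totally definite, then $W_\rho$ is CM. Indeed, consider the isogeny factor of $J$ cut out by the conjugates of $\rho$. Its spaces $H^{1,0}$ and $H^{0,1}$ are sums of eigenspaces for the center of $\BQ[G]$, so its Mumford--Tate group is commutative.

\subsection{Determinants}
The proof of the following lemma adapts Schoen's construction of cycles for cyclic covers \cite{Sc}. It is combined with the usual reduction of determinants to rank one by Brauer induction.

\begin{lem}\label{det}
For every $\rho$, the motive $\det W_\rho=\wedge^{n(\rho)}W_\rho$ is CM.
\end{lem}
\begin{proof}
By Brauer induction and Frobenius reciprocity, we may assume that $\rho$ is a character. The case $\rho=1$ gives a Tate motive, and the case $n(\rho)=0$ is trivial. Replacing $X$ by $X/\ker\rho$, we may thus assume that $G$ is cyclic of order $m>1$, that $\rho$ is faithful, and that $n=n(\rho)>0$. Let $S$ be the branch locus in $Y=X/G$. Then $n=2g_Y-2+|S|$.

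Let $Q$ be the quotient of $X^n$ by the permutations and by the kernel of the product map $G^n\to G$. It is a $G$-cover of the symmetric power $Y^{(n)}$. By the K\"unneth formula, $(H^*(Q)\otimes\rho)^G$ is the cohomology of $\det W_\rho$. It equals $H^*(Y^{(n)},\mathcal F)$, where $\mathcal F$ is a rank one local system on the set of divisors disjoint from $S$, extended by zero. For $y\in S$, the monodromy of $\mathcal F$ around the locus of divisors containing $y$ is nontrivial.

We claim that $H^n(Y^{(n)},\mathcal F)$ restricts injectively to the linear system $\Lambda=|K_Y+S|$. We apply the Leray spectral sequence for $Y^{(n)}\to\Pic^n(Y)$.

Suppose first that $S\neq\emptyset$, and let $L\ne K_Y+S$ have degree $n$. Then $H^1(L-S)=0$, so the points of $S$ define independent hyperplanes in $|L|$. Their complement is the product of a torus and an affine space, and $\mathcal F$ is nontrivial on it. Hence $H^*(|L|,\mathcal F)=0$, and the claim follows.

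If $S=\emptyset$, then $\mathcal F$ comes from a nontrivial rank one local system $\mathcal L$ on $\Pic^n(Y)$, and $\mathcal L$ has no cohomology. The nonzero direct images of $\mathcal F$ are copies of $\mathcal L$, except for a skyscraper at $K_Y$ in degree $n$. The claim follows again.

Let $Q_0\subset Q$ be the preimage of $\Lambda$. We construct a smooth projective variety $Z$ with CM motive, and a surjection $Z\to\Lambda$ which lifts to $Q_0$. If $S=\emptyset$, take $Z=\Lambda$. Otherwise the residues at the points of $S$ are linear forms on $\Lambda$, and the only relation among them is that their sum is zero. Blowing up their common zero locus gives a projective bundle over $\BP^{|S|-2}$. Let $Z$ be its pullback to the Fermat hypersurface $\sum_{y\in S}t_y^m=0$. The motive of $Z$ is CM by the inductive structure of Fermat varieties \cite{SK}. Where no residue vanishes, $Q_0\to\Lambda$ is an \'etale $G$-cover. By Kummer theory, it splits after extracting $m$-th roots of the ratios of the residues. Since $Z$ is normal and $Q_0\to\Lambda$ is finite, the lift exists.

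The map $G\times Z\to Q_0$ is surjective, so its kernel on $H^n(Q_0)$ has weights less than $n$ \cite[Proposition 8.2.5]{De}. As $H^n(Q)$ is pure, we obtain a nonzero morphism $\det W_\rho\to\fh(G\times Z)$. It splits because $\mathcal M$ is semisimple.
\end{proof}

\subsection{The invariant motive}\label{ss:proof}
We have $\fh^1(X)=\bigoplus_\rho\rho^\vee\otimes W_\rho$ in $\mathcal M$, with $\rho$ running over the irreducible representations. Thus $M$ is a direct sum of the following motives, where $\rho,\sigma,\tau$ are distinct irreducible representations and $S^{2,1}$ is the mixed Schur functor of degree three:
\begin{equation}\label{table}
\begin{array}{c|c}
\text{summand}&\text{multiplicity}\\ \hline
W_\rho\otimes W_\sigma\otimes W_\tau&\dim(\rho\otimes\sigma\otimes\tau)^G\\
\wedge^2W_\rho\otimes W_\tau&\dim(S^2\rho\otimes\tau)^G\\
S^2W_\rho\otimes W_\tau&\dim(\wedge^2\rho\otimes\tau)^G\\
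\wedge^3W_\rho&\dim(S^3\rho)^G\\
S^{2,1}W_\rho&\dim(S^{2,1}\rho)^G\\
S^3W_\rho&\dim(\wedge^3\rho)^G
\end{array}
\end{equation}
Condition \eqref{H} says that every summand which occurs has level one.

\begin{proof}[Proof of Theorem \ref{motive}]
If $M$ is a summand of $\fh^1(A)(-1)$, then it has no $(3,0)$-part, which is \eqref{H}. Conversely, assume \eqref{H}. By Theorem \ref{balance}, either an irreducible representation is totally definite, or all its conjugates are indefinite with $|p-q|\le1$.

Let $N\ne0$ be a summand occurring in \eqref{table}. We show that it is of curve type. If $N$ is CM, this is Lemma \ref{lem:CM}. It is also true in the following situation:
\begin{itemize}
\item[$(*)$] $N\simeq W_\pi\otimes N'$, where all conjugates of $\pi$ are indefinite, and $N'$ is CM or is a summand of $\fh^2$ of an abelian variety.
\end{itemize}
Indeed, $N'$ then has type $(1,1)$, because $N$ has level one. So $N'$ is a sum of copies of $\mathbf 1(-1)$, by Lemma \ref{lem:CM} or by the Lefschetz $(1,1)$ theorem.

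This settles the first row of \eqref{table}. In the other rows it leaves only the case where $\rho$ is indefinite and $\tau$, if present, is totally definite. Write $W=W_\rho$ and $n=n(\rho)$. The motives $S^2W\otimes W_\tau$ and $S^3W$ do not have level one. If $N=S^{2,1}W$, then $p(\rho)=q(\rho)=1$, and $N=W\otimes\det W$ satisfies $(*)$.

If $N=\wedge^2W\otimes W_\tau$, then $\min(p(\rho),q(\rho))=1$, so $n\in\{2,3\}$. If $N=\wedge^3W$, then $p(\rho),q(\rho)\le2$, so $n\in\{3,4\}$. In these two cases the exterior power is either $\det W$ or
\[
\wedge^{n-1}W\simeq W_{\rho^\vee}\otimes(\det W)(1).
\]
By Lemma \ref{det}, $N$ is CM or satisfies $(*)$.

Hence the identity of $M$ factors in $\mathcal M$ through some $\fh^1(A)(-1)$. After replacing $A$ by a power, it factors with rational coefficients. We lift the two maps to Chow motives, as in \cite{LS}. Their composite differs from the identity of $M$ by a homologically trivial endomorphism, which is nilpotent by Kimura's theorem \cite{Ki}. The composite is therefore invertible, and $M$ is a summand of $\fh^1(A)(-1)$.
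\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{motive}, algebraic correspondences identify $\Ch^2(M)$ with a summand of $\Pic^0(A)\otimes\BQ$. So all its elements are algebraically trivial, and $\AJ$ is injective on it.

The class $z=(\delta_\xi^{\otimes3})_*[\Delta]$, where $\Delta\subset X^3$ is the small diagonal, lies in $\Ch^2(M)$. By \cite[\S2.3]{QZ}, we have $z=0$ if and only if $[\Delta_\xi]=0$. Moreover, $z-[\Delta_\xi]$ is the sum of the three pullbacks of the zero-cycle $\xi\times\xi-\delta_*\xi$ on $X^2$, where $\delta$ is the diagonal embedding. This zero-cycle has degree zero and trivial Albanese image. Thus $z$ and $[\Delta_\xi]$ are algebraically equivalent and have the same Abel--Jacobi image. Both assertions follow.
\end{proof}

\section{The Hurwitz representation}\label{s:hur}

\subsection{Exponents}
This subsection does not use \eqref{H}. Let $X\to Y=X/G$ have $s$ branch points, with ramification indices $e_1,\dots,e_s$. Let $\gamma_j$ be an inertia generator over the $j$-th point, acting on the tangent space by $\exp(2\pi i/e_j)$. The group acts on $R_l=H^0(X,K_X^{l})$ by $\gamma\cdot\omega=(\gamma^{-1})^*\omega$.

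Let $\sigma$ be a representation of dimension $r$. Its \emph{exponents at $j$} are the $r$ numbers $\ep\in[0,1)$ such that the $\exp(2\pi i\ep)$ are the eigenvalues of $\sigma(\gamma_j)$. Let $m_j(\ep)$ be the multiplicity of $\ep$, and put
\[
f_j=m_j(0),\qquad h=\sum_jm_j(\tfrac12),\qquad
\kappa=\sum_j\sum_{0<\ep<1/2}\big(m_j(\ep)-m_j(1-\ep)\big)^2 .
\]
Sums and counts of exponents run over all $j$, with multiplicity. The Chevalley--Weil formula \cite{CW} gives
\begin{equation}\label{CW}
q(\sigma)=(g_Y-1)r+\sum\ep+\dim\sigma^G,\qquad d(\sigma)=\sum\beta(\ep).
\end{equation}
Here $\{t\}$ is the fractional part of $t$, and $\beta$ is the odd function equal to $1-2\{t\}$ for $t\notin\BZ$ and to $0$ on $\BZ$. If $g_Y=0$, it also gives
\begin{align}
\dim(R_2\otimes\sigma^\vee)^G&=(s-3)r+\sum\ep-\#\{\ep=1-1/e_j\},\label{R2}\\
\dim R_4^G&=\sum_j\lfloor4-4/e_j\rfloor-7\ \le\ 3s-7.\label{R4}
\end{align}

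At each $j$, discard the zero exponents and as many pairs $\{\ep,1-\ep\}$ with $\ep\ne\frac12$ as possible. We call the remaining exponents \emph{unpaired}. An unpaired exponent is \emph{small} if it is less than $\frac12$, and \emph{large} otherwise. Let $a$ and $b$ be the numbers of small and large exponents, and put $k=a+b-h$.

The integer $\kappa-k$ is even and nonnegative. It is zero exactly when the unpaired exponents other than $\frac12$ are distinct at each point. Only unpaired exponents contribute to $d(\sigma)$, and $|\beta|<1$. Hence $k\geq1$ if $d(\sigma)\neq0$, and
\begin{equation}\label{k3}
d(\sigma)\ge2\ \Longrightarrow\ \kappa\ge k\ge3 .
\end{equation}
Write $\sum'$ for a sum over the unpaired exponents. The virtual representation $\psi^2\sigma=S^2\sigma-\wedge^2\sigma$ has exponents $\{2\ep\}$. From \eqref{CW} we get
\begin{equation}\label{d2}
d(\sigma)=a-{\sum}'\{2\ep\},\qquad d(\psi^2\sigma)=k-2{\sum}'\{2\ep\}.
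\end{equation}

Now let $g_Y=0$, and let $\sigma$ be irreducible and nontrivial. Then
\begin{equation}\label{n}
n(\sigma)=(s-2)r-\sum_jf_j,\qquad
n(\sigma\otimes\sigma^\vee)=(s-2)r^2+2-\sum_{j,\ep}m_j(\ep)^2,
\end{equation}
where the last sum is over distinct values of $\ep$. If moreover $\sigma\not\simeq\sigma^\vee$, then
\begin{equation}\label{n2}
n(\psi^2\sigma)=n(\sigma)-h,\qquad
n(\sigma\otimes\sigma)=n(\sigma\otimes\sigma^\vee)+\kappa-2 .
\end{equation}
Each of these four identities is obtained by adding \eqref{CW} for a representation and for its dual.

\subsection{Trilinear forms}
\emph{For the rest of the paper we assume \eqref{H}.} We call an irreducible representation $\rho$ \emph{unbalanced} if $d(\rho)\ge2$ and $\rho$ is not totally definite. Theorem \ref{balance} asserts that there is no such representation.

\begin{lem}\label{tri}
Let $\rho,\sigma,\tau$ be irreducible.
\begin{enumerate}
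\item Suppose that $\rho\not\simeq\sigma$, and that one Galois automorphism makes both of them indefinite. If $(\rho\otimes\sigma\otimes\tau)^G\ne0$ and $n(\tau)>0$, then $\tau$ is $\rho$ or $\sigma$.
\item If $p(\sigma)\ge2$, $p(\tau)>0$ and $(\sigma\otimes\sigma\otimes\tau)^G\ne0$, then $\tau\simeq\sigma$ and $p(\sigma)=2$.
\item If $p(\sigma)\ge2$ and $\sigma$ is not totally definite, then $n(\wedge^2\sigma)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
If (1) fails, the summand $W_\rho\otimes W_\sigma\otimes W_\tau$ of \eqref{table} does not have level one. If (2) fails, $\wedge^3V$ contains $(\sigma\otimes\sigma\otimes\tau)^\vee$. If (3) fails, then $S^2W_\sigma\otimes W_\tau$ with $W_\tau\neq0$, or $S^{2,1}W_\sigma$, or $S^3W_\sigma$ occurs in \eqref{table}. None of these has level one.
\end{proof}

\begin{prop}\label{struct}
Let $\sigma$ be irreducible and not totally definite, with $p(\sigma)\ge2$ and $d(\sigma)>0$.
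\begin{enumerate}
\item We have $g_Y=0$ and
\[
n(\wedge^2\sigma)=n(\sigma\otimes\sigma^\vee)=0,\qquad
n(\sigma\otimes\sigma)=n(\sigma)-h=\kappa-2 .
\]
\item If $(\sigma^{\otimes3})^G=0$, then $q(\sigma\otimes\sigma)=0$ and $(\wedge^2V\otimes\sigma^\vee)^G=0$. Moreover,
\[
\kappa=k,\qquad{\sum}'\{2\ep\}=1,\qquad a=d(\sigma)+1,\qquad b=2q(\sigma)+1 .
\]
\item If $\sigma$ is unbalanced, then $(\sigma^{\otimes3})^G=0$, $q(\sigma)\le1$ and $h<n(\sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $n=n(\sigma)$, and note that $\sigma\not\simeq\sigma^\vee$.

(1) By Lemma \ref{tri}(1), a constituent $\tau$ of $\sigma\otimes\sigma^\vee$ with $n(\tau)>0$ is $\sigma$ or $\sigma^\vee$. Taking $\tau=1$ gives $g_Y=0$. Since $\sigma\otimes\sigma^\vee$ is self-dual, $n(\sigma\otimes\sigma^\vee)$ is either $0$ or at least $2n$. Lemma \ref{tri}(3) and \eqref{n2} give $n(\sigma\otimes\sigma)=n-h$, and then
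\[
n(\sigma\otimes\sigma^\vee)=n-h+2-\kappa\le n+1<2n.
\]

(2) Lemma \ref{tri}(2) gives $(V\otimes\sigma^\vee\otimes\sigma^\vee)^G=0$, that is, $q(\sigma\otimes\sigma)=0$. Write $V=\sigma^\vee\oplus V_1$. Then $\wedge^2V$ is a quotient of $\wedge^2V_1\oplus(V\otimes\sigma^\vee)$, and $\wedge^2V_1\otimes\sigma^\vee\subset\wedge^3V$. Hence $(\wedge^2V\otimes\sigma^\vee)^G=0$.

Next, $d(\psi^2\sigma)=n(\sigma\otimes\sigma)=\kappa-2$. By \eqref{d2}, this reads $(\kappa-k)+2\sum'\{2\ep\}=2$. The first term is even and nonnegative, and the second is positive. So $\kappa=k$ and $\sum'\{2\ep\}=1$. Now \eqref{d2} gives the value of $a$, and $a+b=k+h=n+2$ gives that of $b$.

(3) Suppose that $\sigma^\vee\subset\sigma\otimes\sigma$. By Lemma \ref{tri}(2) we have $p(\sigma)=2$, so $q(\sigma)=0$. By (1), $\sigma^\vee$ lies in $S^2\sigma$ and accounts for all of $n(\sigma\otimes\sigma)$. Thus $d(\psi^2\sigma)=-2$ and $k\le\kappa=4$. But $\beta(2\ep)\ge2\beta(\ep)-1$ for each of the $k$ unpaired exponents $\ep\neq\frac12$. So $d(\psi^2\sigma)\ge4-k\ge0$, a contradiction.

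Finally, $n(\sigma\otimes\sigma)=n-h>0$ by (1) and \eqref{k3}. If $q(\sigma)\ge2$, then Lemma \ref{tri}(2), applied to $\sigma$ and to $\sigma^\vee$, would give $n(\sigma\otimes\sigma)=0$.
\end{proof}

\subsection{Monomial representations}

\begin{prop}\label{mono}
An unbalanced representation is not induced from a one-dimensional character of a subgroup. In particular, its dimension is at least $2$.
\end{prop}
\begin{proof}
Suppose that $\rho=\Ind_H^G\theta$ is unbalanced. We work with the action of $H$ on $X$. By Frobenius reciprocity and Proposition \ref{struct}, we have $d(\theta)\ge2$ and $(\wedge^2V\otimes\theta^{-1})^H=0$. For a character $\chi$ of $H$, the latter gives
\begin{equation}\label{rule}
p(\chi)>0\ \Longrightarrow\ q(\theta\chi)=0,\quad\text{unless $\theta=\chi^{-2}$ and $p(\chi)=1$.}
\end{equation}
In particular, $q(\theta^2)=0$. The character $\theta^2$ has at least three nonzero exponents by \eqref{k3}. So \eqref{CW} shows that $X/H$ is rational, and that the exponents $\ep_j$ of $\theta$ satisfy $\sum\{2\ep_j\}=1$. By \eqref{d2}, at least three of them are small. At least one is large, since their sum is an integer.

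We show by induction that for every $l\ge2$, the character $\theta^l$ has at least three nonzero exponents, and their sum is $1$. This is absurd, as $\theta$ has finite order. The case $l=2$ is done. Suppose that the assertion holds for $\chi=\theta^l$. Then $p(\chi)>0$. If $p(\chi)=1$, then $\chi$ has exactly three nonzero exponents, so $\theta\ne\chi^{-2}$. Hence $q(\theta\chi)=0$ by \eqref{rule}. It remains to see that $\theta\chi$ has at least three nonzero exponents.

This is clear if $\chi$ cancels no small exponent of $\theta$. Suppose that it cancels a small exponent $\ep_1$, and let $\ep_2$ be another nonzero exponent of $\theta$. We have
\[
\ep_1+\ep_2\le\tfrac12\big(1+\{2\ep_1\}+\{2\ep_2\}\big)<1 .
\]
So $1-\ep_1$ and $1-\ep_2$ have sum greater than $1$, and $\chi$ cannot also cancel $\ep_2$. Since $\theta$ has at least four nonzero exponents, three of them survive.
\end{proof}

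\section{Canonical curves}\label{s:can}
In view of Proposition \ref{struct}, we assume in this section that $g_Y=0$.

\subsection{An inequality}
Let $\sigma$ be a nontrivial irreducible representation of dimension $r$. Let $\nu(\sigma)=\dim(S^2\sigma)^G-\dim(\wedge^2\sigma)^G$ be its Frobenius--Schur indicator, and put
\[
B(\sigma)=\#\{\tfrac12\le\ep<1-1/e_j\},\qquad
\mu(\sigma)=\dim(R_2\otimes\sigma^\vee)^G-q(\psi^2\sigma).
\]
By \eqref{CW} and \eqref{R2},
\begin{equation}\label{mu}
\mu(\sigma)=(s-3)r+B(\sigma)-q(\sigma)-\nu(\sigma).
\end{equation}
We refer to the set $\{\sigma,\sigma^\vee\}$ as a \emph{dual pair}, even if it has only one element. Its \emph{contribution} is
\[
c(\sigma)=\sum_{\tau\in\{\sigma,\sigma^\vee\}}p(\tau)\mu(\tau).
\]
If $\sigma\not\simeq\sigma^\vee$, then
\begin{equation}\label{c}
c(\sigma)=(s-3)rn+pB(\sigma)+qB(\sigma^\vee)-2pq,
\end{equation}
with $p,q,n$ evaluated at $\sigma$. We call $\sigma$ \emph{cubic} if $n(\sigma)\ge3$ and $(\sigma^{\otimes3})^G\ne0$. This property is invariant under conjugation, and unbalanced representations are not cubic.

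\begin{prop}\label{ineq}
If $g\ge11$ and $X$ has Clifford index at least $3$, then
\[
\sum c(\sigma)\le\dim R_4^G,
\]
where the sum runs over the non-cubic dual pairs.
\end{prop}
\begin{proof}
Let $\mathcal I$ be the ideal sheaf of the canonical curve $X\subset\BP=\BP^{g-1}$. Under our hypotheses, $H^1(\BP,\mathcal I^2(3))=0$ by \cite{ABS}. Consider the differentiation map $\partial:S^3V\to V\otimes R_2$, together with the Euler and conormal sequences
\begin{gather*}
0\to\Omega_\BP(3)|_X\to V\otimes K_X^2\to K_X^3\to0,\\
0\to(\mathcal I/\mathcal I^2)(3)\to\Omega_\BP(3)|_X\to K_X^4\to0 .
\end{gather*}
The composite of $\partial$ with $V\otimes R_2\to R_3$ is surjective, by Max Noether's theorem. Its kernel $H^0(\mathcal I(3))$ maps onto $H^0((\mathcal I/\mathcal I^2)(3))$, by the vanishing above. Hence the cokernel of $\partial$ embeds equivariantly in $R_4$.

We have $V=\bigoplus_\sigma(\sigma^\vee)^{\oplus p(\sigma)}$. Write $V=V'\oplus V''$, where $V''$ collects the cubic $\sigma$. Since $\partial(S^3V'')\subset V''\otimes R_2$, we get
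\[
\dim(V'\otimes R_2)^G\le\dim(S^3V)^G-\dim(S^3V'')^G+\dim R_4^G .
\]
For any representation $U$ we have $S^3U-\wedge^3U=U\otimes\psi^2U$, and $\psi^2$ is additive. So \eqref{H} gives the following identity of virtual dimensions:
\[
\dim(S^3V)^G-\dim(S^3V'')^G=\dim(V\otimes\psi^2V')^G+\dim(V'\otimes\psi^2V'')^G .
\]

The last term is zero. To see this, let $\sigma$ be cubic with $p(\sigma)>0$, and suppose that $(\sigma\otimes\sigma\otimes\tau)^G\ne0$ with $\tau$ irreducible and $p(\tau)>0$. We claim that $\tau\simeq\sigma$. If $p(\sigma)\ge2$, this is Lemma \ref{tri}(2). If $p(\sigma)=1$, then Proposition \ref{struct}(1), applied to $\sigma^\vee$, gives $n(\sigma\otimes\sigma)\le n(\sigma)$. The constituent $\sigma^\vee$ of $\sigma\otimes\sigma$ already accounts for this, which proves the claim.

Finally, $\dim(V'\otimes R_2)^G-\dim(V\otimes\psi^2V')^G=\sum c(\sigma)$ by the definition of $\mu$.
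\end{proof}

We now bound the contributions from below. First,
\begin{equation}\label{easy}
c(\sigma)\ge0\quad\text{if $\sigma$ is definite, or is non-cubic with $p(\sigma),q(\sigma)\ge2$.}
\end{equation}
The first case is clear from \eqref{c}. In the second, Lemma \ref{tri}(2) gives $n(\sigma\otimes\sigma)=0$, so $\mu(\sigma)$ and $\mu(\sigma^\vee)$ are dimensions of vector spaces. Up to duality, only the case $p(\sigma)\ge q(\sigma)=1$ remains.

\subsection{At least four branch points}

\begin{lem}\label{four}
Let $s\ge4$. Then $c(\sigma)\ge0$ for every non-cubic $\sigma$. If $\rho$ is unbalanced, then $\mu(\rho)>0$. If moreover $\dim\rho\ge3$, then $c(\rho)>\dim R_4^G$.
\end{lem}
\begin{proof}
Let $p(\sigma)\ge q(\sigma)=1$, and suppose first that $(s-3)r\ge2$. If $\sigma$ is self-dual, then $\mu(\sigma)\ge0$ by \eqref{mu}. Otherwise \eqref{c} gives
\begin{equation}\label{c4}
c(\sigma)\ge n(\sigma)\big((s-3)r-2\big)+2>0.
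\end{equation}
If $(s-3)r=1$, then $\sigma$ is a character ramified at all four branch points, and $p(\sigma)=1$. Here $\mu=B-\nu$ can be negative only if $\sigma$ is quadratic and all $e_j=2$. That would give $g=1$.

An unbalanced $\rho$ has $\dim\rho\ge2$, $q(\rho)\le1$ and $\nu(\rho)=0$, so $\mu(\rho)>0$. If $\dim\rho\ge3$, then $c(\rho)\ge6(s-3)$. This follows from \eqref{c} when $q(\rho)=0$, and from \eqref{c4} and $n(\rho)\ge4$ when $q(\rho)=1$. Since $6(s-3)>3s-7$, we conclude by \eqref{R4}.
\end{proof}

\subsection{Three branch points}
In this subsection $s=3$, and we suppose that an unbalanced representation $\rho$ exists. For every nontrivial irreducible $\sigma$, formula \eqref{n} reads
\begin{equation}\label{f}
f_1+f_2+f_3=r-n(\sigma).
\end{equation}
Thus $\sigma$ has at least $n(\sigma)$ nonzero exponents at each point. Since $h<n(\rho)$ for $\rho$, it follows that all $e_j\ge3$.Let $\|t\|$ be the distance from $t$ to $\BZ$. For $0<\phi<\frac12$, let $N_j^\sigma(\phi)$ count the exponents $\ep$ of $\sigma$ at $j$, with weight $1$ if $\|\ep\|<\phi$, with weight $\frac12$ if $\|\ep\|=\phi$, and with weight $0$ otherwise. The weight of $\ep$ is exactly
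\[
2\phi+\tfrac12\big(\beta(\phi+\ep)+\beta(\phi-\ep)\big).
\]
Hence \eqref{CW} gives, for any two representations $\tau$ and $\sigma$ with $\dim\sigma=r$,
\begin{equation}\label{star}
\tfrac12d\big(\tau\otimes(\sigma\oplus\sigma^\vee)\big)
={\sum_{\ep<1/2}}'N^\sigma(\ep)+{\sum_{\ep>1/2}}'\big(r-N^\sigma(1-\ep)\big)-r{\sum}'\{2\ep\}.
\end{equation}
The sums are over the unpaired exponents of $\tau$, and $N^\sigma$ is taken at the point carrying the exponent. If $n(\wedge^2\sigma)=0$ and $\tau=\sigma$, then the left side is $\frac12d(\psi^2\sigma)$. By \eqref{d2}, we then get
\begin{equation}\label{star2}
{\sum_{\ep<1/2}}'\big(N^\sigma(\ep)-\tfrac12\big)+{\sum_{\ep>1/2}}'\big(r-N^\sigma(1-\ep)-\tfrac12\big)=(r-1){\sum}'\{2\ep\}.
\end{equation}
Every term on the left is nonnegative.

We need some more notation for $\sigma$. Among the pairs discarded at $j$, let $u_j$ be the number equal to $\{1/e_j,1-1/e_j\}$, and let $v_j$ be the number of the others. Put $v=\sum v_j$. Let $a_j$ and $b_j$ be the numbers of small and large exponents at $j$, so that
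\[
r=f_j+2u_j+2v_j+a_j+b_j .
\]
Let $I$ be the set of $j$ at which $1-1/e_j$ is unpaired, and put $x=|I|$. Let $y$ be the number of $j$ at which $1/e_j$ is unpaired. Then $x+y$ is at most the number of points carrying unpaired exponents. If $\kappa=k$, then
\begin{equation}\label{B}
B(\sigma)=v+b-x,\qquad B(\sigma^\vee)=v+a+h-y .
\end{equation}
The numbers $f_j$, $a_j+b_j$, $h$, $k$ and $\kappa$ are invariant under conjugation. We call the triple $(a_j+b_j)_j$ the \emph{pattern} of $\sigma$.

\begin{lem}\label{three1}
Let $\sigma$ be non-cubic and not totally definite, with $p=p(\sigma)\ge2$ and $q=q(\sigma)\le1$. Then $\mu(\sigma)>0$, and the following hold.
\begin{enumerate}
\item If $(p,q)=(2,1)$, then $c(\sigma)\ge0$.
\item If $p\ge3$, then $c(\sigma)\ge3$.
\item If $(p,q)=(2,0)$, then $c(\sigma)\ge2$. If $c(\sigma)<4$, then $c(\sigma)=2$, $v=0$ and $r\le4$, and the pattern is $(r,4-r,0)$ after renumbering the points. If in addition $r=3$, then the exponents at the second point are $1/e_2,\ 1/e_2,\ 1-1/e_2$.
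\end{enumerate}
\end{lem}
\begin{proof}
Write $n=p+q$. Proposition \ref{struct}(2) applies to $\sigma$. So $\kappa=k$, $\sum'\{2\ep\}=1$, $a=p-q+1\ge2$ and $b=2q+1$. In particular, $\mu(\sigma)=v+q+1-x$.

A point $j\in I$ carries no small exponent. Otherwise that exponent and $1-1/e_j$ would contribute at least $1$ to $\sum'\{2\ep\}$, leaving nothing for a second small exponent. In particular, $x\le2$.

In \eqref{star2}, the term of the $i$-th smallest small exponent at $j$ is at least $f_j+u_j+i-1$. The inequality is strict if $u_j>0$ and the exponent is not $1/e_j$. So the small exponents at $j$ contribute at least $\frac12a_j(r-1+f_j-2v_j-b_j)$. For $j\in I$, the term of $1-1/e_j$ is $r-f_j-u_j-1\ge\frac12(r-f_j-1)$. Therefore
\begin{equation}\label{key}
(a-2)(r-1)+\sum_{j\in I}(r-f_j-1)\le\sum_ja_j(2v_j+b_j-f_j).
\end{equation}

\emph{The case $q=1$.} Here $a=n-1$, $b=3$, and
\[
c(\sigma)=(n-1)(v+2-x)+v+h-y,\qquad y\le3-x .
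\]
If $v\ge1$, then $\mu(\sigma)>0$ and $c(\sigma)\ge(n-2)(3-x)+1\ge n-1$, as required. If $v=x=0$, then $\mu(\sigma)=2$ and $c(\sigma)\ge2n-5$, which also suffices.

Suppose that $v=0$ and $x\ge1$. By \eqref{f} and \eqref{key},
\[
(n-3)(r-1)+x(n-1)\le\sum_j a_jb_j\le(n-1)(3-x).
\]
As $r\ge n$, this gives $n+2x\le6$. If $n=4$, equality holds throughout. Then $r=4$, and one point carries three small and two large exponents, which is impossible. So $n=3$ and $x=1$. Then $\mu(\sigma)=1$ and $c(\sigma)\ge0$.

\emph{The case $q=0$.} Here $a=n+1$, $b=1$ and $c(\sigma)=n\mu(\sigma)=n(v+1-x)$. Let the large exponent be at the first point. If $v=0$ and $x=1$, then the left side of \eqref{key} is positive and the right side is not. So $\mu(\sigma)\ge1$. It remains to treat $n=2$ with $\mu(\sigma)=1$, that is, with $v=x$.

Let $v=x=0$. Then \eqref{key} reads $r-1\le a_1-\sum a_jf_j$, while $r\ge a_1+1$. So equality holds in both, and all exponents at the first point are unpaired. This gives the pattern if $r=3$ or $4$. It does so for $r=2$ as well, since then all $f_j=0$ and all $a_j+b_j$ are even. If $r=3$, then $f_2=0$ and $u_2=1$. Equality in \eqref{key} then forces the small exponent at the second point to be $1/e_2$.

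Let $v=x=1$. By \eqref{f}, the inequality \eqref{key} reads
\[
r+f_2+f_3\le a_2(2v_2-f_2)+a_3(2v_3-f_3).
\]
So we may assume that $v_3=1$. Substituting $r=f_3+2u_3+2+a_3$ gives
\[
2+2u_3+(2+a_3)f_3+(1+a_2)f_2\le a_3\le3 .
\]
Hence $u_3=f_3=0$. From $a_3+2=r=f_2+2u_2+a_2$ and $a_2+a_3=3$, we see that $f_2$ is odd. Thus $f_2=1$, $a_3=3$, $r=5$ and $f_1=2$. The multiplicities at each of the first two points are $2,2,1$. At the third point they are $1,1,1,1,1$ or $2,1,1,1$. So $\sum m_j(\ep)^2\le25$, and \eqref{n} gives $n(\sigma\otimes\sigma^\vee)\geq2$. This contradicts Proposition \ref{struct}(1).
\end{proof}

\begin{lem}\label{three2}
Let $\sigma$ be irreducible with $p(\sigma)=q(\sigma)=1$.
\begin{enumerate}
\item If all conjugates of $\sigma$ are indefinite, then $c(\sigma)\ge0$.
\item Otherwise,
\begin{equation}\label{c11}
c(\sigma)=2v+2+h-x-y\ge-1 .
\end{equation}
At most one dual pair of conjugates of $\sigma$ has negative contribution. If one does, then all three points carry unpaired exponents.
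\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\tau$ be irreducible, with $n(\tau)>0$ and $(\rho\otimes\sigma\otimes\tau)^G\ne0$. By Lemma \ref{tri}(1), $\tau$ is $\rho$ or $\sigma$. The first possibility contradicts $q(\rho\otimes\rho)=0$. Since $d(\sigma)=0$, we get $d(\rho\otimes\sigma)=0$. Likewise $d(\rho\otimes\sigma^\vee)=0$. Formula \eqref{star} now gives
\[
\sum_{\ep\text{ small for }\rho}N^\sigma(\ep)\le r=\dim\sigma .
\]
There are at least three terms, and the small exponents of $\rho$ at any one point are distinct.

Let $o_j$ be the number of exponents of $\sigma$ at $j$ other than $0$, $1/e_j$ and $1-1/e_j$, and put $o=\sum o_j$. We have $N^\sigma_j(1/e_j)\ge\frac12(r-o_j)$, and $N^\sigma_j(\phi)\ge r-o_j$ for $\phi>1/e_j$. Choose three small exponents of $\rho$. According as they lie at three, two or one points, we obtain $o\ge r$, $o\ge2r/3$ or $o\ge3r/5$. Since $r\ge2$, it follows that $o\ge2$, and that $o\ge3$ if $r\ge4$.

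Now $B(\sigma)+B(\sigma^\vee)=o+h$. If $\sigma$ is not self-dual, then $c(\sigma)=o+h-2\ge0$. If $\nu(\sigma)=-1$, then $c(\sigma)=B(\sigma)\ge0$. If $\nu(\sigma)=1$, then $c(\sigma)=B(\sigma)-2$ and $2B(\sigma)=o+h$. We are done unless $h=0$ and $r\le3$. In that case $\sigma$ takes values in $\mathrm{SO}(r)$. For $r=2$ this contradicts irreducibility. For $r=3$ it gives $f_j\ge1$ for all $j$, contrary to \eqref{f}.

(2) Here $\sigma$ is conjugate to an unbalanced representation. By Proposition \ref{struct}, it has $\kappa=k$, $a+b=4$ and $n(\wedge^2\sigma)=n(\sigma\otimes\sigma^\vee)=0$. So \eqref{c11} follows from \eqref{c} and \eqref{B}.

Suppose that $c(\sigma)=-1$. Then $v=h=0$, and each point $j$ carries an unpaired exponent $\ep_j\equiv\pm1/e_j\pmod 1$. Let the fourth unpaired exponent be at the third point. By \eqref{d2} we have $\sum'\{2\ep\}=a$. So \eqref{star2} says that the numbers
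\[
r-N^\sigma(\|\ep\|)-\tfrac12
\]
have the same sum over the small exponents as over the large ones. For the fourth exponent this number is $0$. For $\ep_1,\ep_2,\ep_3$ it is respectively
\[
\tfrac12(r-f_1-1),\qquad\tfrac12(r-f_2-1),\qquad\tfrac12(r-f_3).
\]
By \eqref{f}, these three numbers have sum $r$. One of them must equal the sum of the other two, and hence equal $r/2$. Only the third can do so. Thus, after replacing $\sigma$ by its dual if necessary, $\ep_1=1/e_1$, $\ep_2=1/e_2$ and $\ep_3=1-1/e_3$. The fourth exponent is determined, because the sum of all exponents is an integer.

Consequently, any conjugate $\sigma'$ with $c(\sigma')=-1$ has, up to duality, the same exponents as $\sigma$. Then $\sigma'\simeq\sigma$, since otherwise \eqref{CW} would give $n(\sigma'\otimes\sigma^\vee)=n(\sigma\otimes\sigma^\vee)-2<0$.
\end{proof}

\begin{prop}\label{three}
If $\dim\rho\ge3$, then the sum of the contributions of the non-cubic dual pairs exceeds $\dim R_4^G$.
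\end{prop}
\begin{proof}
Suppose not. By \eqref{R4}, the sum is then at most $2$.

By \eqref{easy} and Lemmas \ref{three1} and \ref{three2}, a negative contribution can occur only in the Galois orbit of an unbalanced representation with $n=2$ and with unpaired exponents at all three points. Such an orbit contributes at least $4-1=3$ in total. So no contribution is negative.

By Lemma \ref{three1}, we must have $n(\rho)=2$ and $c(\rho)=2$, and every other contribution is zero. Also $\dim R_4^G=2$, so all $e_j\ge4$. The pattern of $\rho$ is $(4,0,0)$ or $(3,1,0)$.

Every conjugate of $\rho$ other than $\rho$ and $\rho^\vee$ has contribution zero, and so is indefinite by Lemma \ref{three1}(3). There is at least one such conjugate. By \eqref{c11}, the pattern is therefore $(3,1,0)$, so $\dim\rho=3$. For the same reason, $h=0$, and $v=0$ for every conjugate of $\rho$.

The eigenvalues of $\rho(\gamma_2)$ are $\lambda,\lambda,\lambda^{-1}$, with $\lambda=\exp(2\pi i/e_2)$. As $v=0$ for every conjugate, the set $\{\lambda,\lambda^{-1}\}$ is Galois stable. Hence $e_2\in\{4,6\}$. The character $\det\rho$ takes the values $\lambda^{-1},\lambda,1$ on $\gamma_1,\gamma_2,\gamma_3$. Consider
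\[
\sigma=\rho\otimes(\det\rho)^{e_2/2-1}.
\]
It has the exponent $\frac12$ twice at the second point, so $B(\sigma),B(\sigma^\vee)\ge2$. Its dual pair differs from that of $\rho$, since $h=0$ for $\rho$. We compute its numbers $f_j$. We have $f_3=1$, as for $\rho$. We have $f_1\le1$, because the exponents of $\rho$ at the first point are distinct.

If $e_2=6$, then $f_2=0$, so $n(\sigma)\in\{1,2\}$. The third eigenvalue of $\sigma(\gamma_2)$ is $\lambda$, so $\sigma$ is not self-dual.

If $e_2=4$, then $f_2=1$. Moreover $f_1=0$, for otherwise two of the three small exponents of $\rho$ would equal $\frac14$, contrary to $\sum'\{2\ep\}=1$. So $n(\sigma)=1$, and again $\sigma$ is not self-dual.

In both cases $\sigma$ is non-cubic, and \eqref{c} gives $c(\sigma)\ge2$. This is a contradiction.
\end{proof}

\subsection{Proof of the bound on multiplicities}
We now prove Theorem \ref{balance}. Suppose that $\rho$ is unbalanced, of dimension $r$. Condition \eqref{H} passes to the action of $G/\ker\rho$ on $X/\ker\rho$, and the numbers $p,q$ of the conjugates of $\rho$ do not change. So we may assume that $\rho$ is faithful. We first record three properties of $G$.

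\smallskip
(a) \emph{The group $G$ is not an extension of a supersolvable group by an abelian normal subgroup. Nor is it $A_5$ or $\BZ/3\BZ\times A_5$.} In the first case every irreducible representation would be monomial \cite[Theorem 6.23]{Is}, contrary to Proposition \ref{mono}. In the other two cases every irreducible representation has a nonzero invariant trilinear form, contrary to Proposition \ref{struct}(3). In particular, $G$ does not act faithfully on a curve of genus $0$ or $1$.

\smallskip
(b) \emph{There is no normal subgroup $N$ of exponent $2$ with $X/N$ rational.} Otherwise, by Clifford theory, $\rho=\Ind_H^G\rho_1$, where $H\supset N$ and $N$ acts on the irreducible representation $\rho_1$ by scalars. Then $N$ acts trivially on $\rho_1\otimes\rho_1$, so $n(\rho_1\otimes\rho_1)=0$. As $d(\rho_1)\ge2$, this contradicts \eqref{k3} and \eqref{n2} for the action of $H$.

It follows that $X$ is not hyperelliptic. Indeed, a hyperelliptic involution would lie in $G$ by (a), and this is excluded by (b).

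\smallskip
(c) \emph{The group $G$ has no central involution.} Such an involution would act on $\rho$ by $-1$, so that $\dim(\psi^2V\otimes\rho^\vee)^G=0$. By Proposition \ref{struct}, we would then have $(S^2V\otimes\rho^\vee)^G=0$ and $q(\psi^2\rho)=0$. Max Noether's theorem would give $(R_2\otimes\rho^\vee)^G=0$, hence $\mu(\rho)=0$. This contradicts Lemma \ref{four} or Lemma \ref{three1}.

\smallskip
If $r=2$, then the commutator subgroup of $G$ lies in $\mathrm{SL}_2(\BC)$. It has odd order by (c), so it is cyclic, contrary to (a). Hence $r\ge3$. If $\rho$ is indefinite, then $n(\rho)\ge4$. If it is definite, then its Galois orbit contains at least two dual pairs, each with $n\geq2$. In both cases $g\ge4r\ge12$.

Suppose that $X$ has Clifford index at most $2$. Since $g>10$, it is trigonal or tetragonal \cite{ELMS}. By the Castelnuovo--Severi inequality, either its pencil of minimal degree is unique, or $X$ has a unique bielliptic involution. So there is a $G$-equivariant map $X\to Y'$, where either $Y'=\BP^1$ and the degree is $3$ or $4$, or $Y'$ has genus one and the degree is $2$. Let $N$ be the kernel of the action of $G$ on $Y'$. Its order divides the degree.

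By (a), $N\ne1$. By (c), $N$ is not cyclic of even order. By (b), it is not a Klein four-group. Thus $|N|=3$ and $G/N\subset\mathrm{PGL}_2(\BC)$. If $G/N$ is cyclic or dihedral, this contradicts (a). If $G/N$ is $A_4$ or $S_4$, then the preimage of its normal four-group is abelian, with supersolvable quotient, which again contradicts (a). If $G/N=A_5$, then $G=N\times A_5$, and this is excluded by (a) as well.

Therefore $X$ has Clifford index at least $3$, and Proposition \ref{ineq} applies. It contradicts Lemma \ref{four} if $s\ge4$, and Proposition \ref{three} if $s=3$. This proves Theorem \ref{balance}. \qed

\end{document}
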